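\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ap}[1]{\underset{#1}{\approx}}
\newcommand{\CRP}{CRP_{\mathbf{X}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}

\begin{document}
\title{Controlled Rough Integration on Manifolds via Exact Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
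\maketitle

\begin{abstract}
We give a short proof of the theorem of Driver and Semko on the integration of controlled one-forms along a controlled rough path in a manifold. For an exact form $df$, their local approximation to the integral reduces to Taylor's formula for $f$. Every controlled one-form is a finite combination of exact forms with controlled coefficients, so its integral is a finite sum of flat Gubinelli integrals. Existence, independence of the logarithm, the rule for changing the parallelism, and gauge independence for smooth one-forms are all read off from this sum. The same decomposition proves that the gauge, chart, and smooth function definitions of a controlled rough path agree. The only result quoted from rough path theory is the sewing lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

Lyons' rough paths \cite{Ly} give a meaning to integrals driven by irregular signals, and Gubinelli's controlled paths \cite{Gub} provide a linear space of integrands for them. On a manifold, rough paths have been defined by their action on one-forms \cite{CLL}, by embeddings \cite{CDL}, and by charts \cite{BL,ABCF,CDLF}; see also \cite{Bai}.

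Driver and Semko \cite{DS} extended Gubinelli's theory to manifolds. Their central result constructs the integral of a controlled one-form from an auxiliary structure called a gauge, and determines how the integral depends on that structure. Our aim is to give a simpler proof of this result under the same hypotheses. Statements from \cite{DS} are numbered as in its arXiv version.

\subsection{Summary of Results}

Let $\mathbf{X}=(x,\X)$ be a weak-geometric $p$-rough path with $1\le p<3$, and let $M$ be a manifold. A gauge $\G=(\psi,U)$ consists of a ``logarithm'' $\psi(m,n)\in T_mM$, which stands in for $n-m$, and a ``parallelism'' $U$, which identifies nearby tangent spaces (Definition \ref{d.gauge}). A controlled rough path $\by=(y,y^\dag)$ in $M$ may be defined using a gauge, charts, or smooth functions. Theorem \ref{t.equiv} shows that these definitions agree, which is \cite[Theorems 2.44 and 2.57]{DS}.

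Let $\bal=(\alpha,\alpha^\dag)$ be a $U$-controlled one-form along $y$ with values in a Banach space (Definition \ref{d.form}). Driver and Semko associate to it the increment
\[
\Xi^{\G}_{s,t}(\bal)=\alpha_s\Big(\psi(y_s,y_t)+S^{\G}_{y_s}(y_s^\dag\otimes y_s^\dag)\X_{s,t}\Big)+\alpha_s^\dag(I\otimes y_s^\dag)\X_{s,t},
\]
where $S^{\G}$ is a tensor determined by the gauge. The main theorem, Theorem \ref{t.main}, says that $\Xi^\G(\bal)$ approximates the increments of a unique path, the integral of $\bal$. This integral does not depend on $\psi$, it is preserved by an explicit transformation when $U$ is changed, and for smooth one-forms it depends on neither. These statements are Theorems 3.21, 3.26, 3.32 and 4.3, Corollary 3.31, and Proposition 4.2 of \cite{DS}.

For the proof we choose finitely many functions $f^i$ and vector fields $Y_i$ with $\sum_iY_i\otimes df^i=I$ near the path. Then $\bal$ is a combination of the forms $df^i$, and its coefficients $\bal[Y_i]$ are flat controlled paths (Lemma \ref{l.contract}). One Taylor expansion shows that the increment $\Xi^\G$ of an exact form $df$ is $f(y_t)-f(y_s)$ up to third order (Lemma \ref{l.exact}). Hence
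\begin{equation}\label{e.intro}
\int\langle\bal,d\by^{\G}\rangle=\sum_i\int\big\langle\bal[Y_i],d(f^i_*\by)\big\rangle ,
\end{equation}
with flat integrals over the whole time interval on the right. Every part of the theorem follows from this formula.

Section \ref{s.cons}, which is not needed for the main theorem, deduces the rules of calculus for the integral and the gauge form of a rough differential equation. We do not revisit the existence and uniqueness of solutions to such equations, which \cite{DS} derives from the flat theory.

\subsection{Relation to Earlier Proofs}

In \cite{DS}, the almost additivity of $\Xi^\G(\bal)$ is checked on the manifold. This takes a third order estimate for a logarithm at three points (Lemma 3.28 and Corollary 3.29), comparison estimates for parallelisms (Theorem 3.15, Corollary 3.16, and Lemma 3.27), and a patching method based on interlaced covers (Section 2.5.1). The dependence on the gauge is then found by further computations (Propositions 3.17 and 3.30 and Theorem 3.32). The proof below has no three-point estimate on $M$, no interlaced covers, and no estimate comparing two gauges. A change of gauge leaves each term of Eq.~(\ref{e.intro}) unchanged.

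The closest later constructions are those of Armstrong, Brigo, Cass and Rossi Ferrucci \cite{ABCF}, for non-geometric paths, and of Cass, Driver, Litterer and Rossi Ferrucci \cite{CDLF}, for arbitrary $p$. Their integrands and integrals are defined in charts, and consistency is obtained from a calculus of push-forwards and pull-backs. To reach Theorem \ref{t.main} by that route, one must also translate $U$-controlled forms and $\Xi^\G$ into charts for an arbitrary gauge. Here the translation to flat objects is the entire proof, and there are no local integrals to compare or to join. When the $f^i$ are the coordinates of an embedding, Eq.~(\ref{e.intro}) is an analogue of the extrinsic formulas in \cite{CDL,ABCF}.

The idea of reducing an integral on a manifold to finitely many exact forms is classical. We take it from the construction of the Stratonovich integral along a semimartingale in \'Emery's book \cite{Em}. Lemma \ref{l.exact} is also implicit in \cite[Proposition 4.4 and Theorem 4.13]{DS}, where it comes after the integral has been built and shown to be gauge independent. The pairing of a symmetric Hessian with $\X$ is used there as well. Our contribution is to prove this lemma first, directly in an arbitrary gauge, and to observe that together with Lemma \ref{l.contract} it gives the whole theorem.

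\section{Definitions of Controlled Rough Paths}

\subsection{Review of the Flat Theory}

Fix $W=\R^k$, $T>0$, and $1\le p<3$. Let $\omega$ be a control, that is, a continuous, nonnegative, superadditive function of $0\le s\le t\le T$ which vanishes for $s=t$. For a path $a$ in a vector space we write $a_{s,t}=a_t-a_s$. We fix a weak-geometric $p$-rough path $\mathbf{X}=(x,\X)$. Thus $x_t\in W$ and $\X_{s,t}\in W\otimes W$ are continuous, $|x_{s,t}|\le\omega(s,t)^{1/p}$, $|\X_{s,t}|\le\omega(s,t)^{2/p}$, and
\begin{equation}\label{e.chen}
\X_{s,u}=\X_{s,t}+\X_{t,u}+x_{s,t}\otimes x_{t,u},\qquad
\operatorname{sym}\X_{s,t}=\tfrac12\,x_{s,t}\otimes x_{s,t}
\end{equation}
for $s\le t\le u$. The letters $V$ and $E$ denote Banach spaces. We identify $L(W,L(E,V))$ with $L(W\otimes E,V)$, and $L(\R,V)$ with $V$.

\begin{notation}
We write $F_{s,t}\ap{j}G_{s,t}$ if there are $C,\delta>0$ with $|F_{s,t}-G_{s,t}|\le C\omega(s,t)^{j/p}$ whenever $0\le t-s\le\delta$.
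\end{notation}

\begin{definition}
The space $\CRP(V)$ consists of the continuous pairs $\ba=(a,a^\dag):[0,T]\to V\times L(W,V)$ such that $a_{s,t}\ap2a_s^\dag x_{s,t}$ and $a^\dag_{s,t}\ap10$.
\end{definition}

These two estimates automatically hold for all $s\le t$. Indeed, $r_{s,t}:=a_{s,t}-a_s^\dag x_{s,t}$ satisfies $r_{s,u}=r_{s,t}+r_{t,u}+a^\dag_{s,t}x_{t,u}$, so in both estimates $\delta$ can be doubled by enlarging $C$.

We quote the following first level case of \cite[Theorem 3.3.1]{Ly}, on which \cite{DS} also relies.

\begin{lemma}[Sewing Lemma]\label{l.sew}
Let $G_{s,t}\in V$ be continuous, with $|G_{s,t}|\le C\omega(s,t)^{1/p}$ and $|G_{s,t}+G_{t,u}-G_{s,u}|\le C\omega(s,u)^{3/p}$ for all $s\le t\le u$. Then there is a continuous path $z$ with $z_0=0$ and $z_{s,t}\ap3G_{s,t}$.
\end{lemma}

All uniqueness statements below come from the fact that a path with $z_{s,t}\ap30$ is constant. To see this, sum over a partition $\{t_j\}$ of $[0,t]$ to get $|z_{0,t}|\le C\omega(0,T)\max_j\omega(t_j,t_{j+1})^{3/p-1}$, and let the mesh tend to zero.

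\begin{proposition}[Gubinelli \cite{Gub}]\label{p.gub}
For $\ba\in\CRP(L(E,V))$ and $\mathbf{b}\in\CRP(E)$ there is a unique $\mathbf{z}=:\int\langle\ba,d\mathbf{b}\rangle\in\CRP(V)$ such that $z_0=0$, $z^\dag=ab^\dag$, and
\[
z_{s,t}\ap3a_sb_{s,t}+a_s^\dag(I\otimes b_s^\dag)\X_{s,t}.
\]
\end{proposition}

\begin{proof}
Call the right side $G_{s,t}$ and put $c=a^\dag(I\otimes b^\dag)$. By the first identity in Eq.~(\ref{e.chen}),
\[
G_{s,t}+G_{t,u}-G_{s,u}=\big[a_{s,t}b_{t,u}-(a_s^\dag x_{s,t})(b_s^\dag x_{t,u})\big]+c_{s,t}\X_{t,u}=O\big(\omega(s,u)^{3/p}\big).
\]
Lemma \ref{l.sew} gives $z$. It is controlled because $z_{s,t}\ap2a_sb_s^\dag x_{s,t}$ and $(ab^\dag)_{s,t}\ap10$.
\end{proof}

\subsection{Gauges and Taylor's Formula}

Let $M$ be a smooth $d$-dimensional manifold. Norms of tensors refer to a Riemannian metric, whose choice is irrelevant because all estimates take place over compact sets. For $\xi\in T_mM$ and a vector-valued function $h$ defined near $m$, we write $\xi[h]=dh(\xi)$.

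\begin{definition}\label{d.gauge}
A \textbf{gauge} is a pair $\G=(\psi,U)$ of smooth maps of the following kinds, defined near the diagonal of $M\times M$.
\begin{enumerate}
\item The \textbf{logarithm} $\psi(m,n)\in T_mM$ satisfies $\psi(m,m)=0$, and the differential of $\psi(m,\cdot)$ at $m$ is the identity.
\item The \textbf{parallelism} $U(m,n)\in L(T_nM,T_mM)$ satisfies $U(m,m)=I$.
\end{enumerate}
The differential of $\psi(m,\cdot)$ at $n$ is itself a parallelism, denoted $U^\psi(m,n)$. The \textbf{compatibility tensors} are
\[
S_m^{\tilde U,U}(\xi\otimes\eta):=\xi\big[U(\cdot,m)^{-1}\tilde U(\cdot,m)\eta\big]\quad(\xi,\eta\in T_mM),\qquad S^\G:=S^{U^\psi,U}.
\]
\end{definition}

Gauges always exist; take the Riemannian logarithm $\psi(m,n)=\exp_m^{-1}(n)$ and $U=U^\psi$. A parallelism defines a covariant derivative of vector fields $Z$ by
\begin{equation}\label{e.nabla}
\nabla^U_\xi Z:=\xi\big[U(m,\cdot)Z\big]=\xi\big[U(\cdot,m)^{-1}Z\big],
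\end{equation}
which we extend to tensors by the product rule. Moreover,
\begin{equation}\label{e.S}
S^{\tilde U,U}_m(\xi\otimes Z(m))=\nabla^U_\xi Z-\nabla^{\tilde U}_\xi Z.
\end{equation}
To check both equations, work in a chart. Differentiating $U(m,m)=I$ gives $D_1U=-D_2U$ on the diagonal. So both expressions in Eq.~(\ref{e.nabla}) equal $\partial_\xi Z+D_2U(\xi)Z$, and $S^{\tilde U,U}=D_1\tilde U-D_1U=D_2U-D_2\tilde U$.

\begin{lemma}[Taylor's Formula]\label{l.taylor}
Let $R_m(n)$ be smooth in $(m,n)$ near the diagonal, with values in $V$, $T_mM$, $L(T_mM,V)$, or $\operatorname{End}(T_mM)$. Let $y:[0,T]\to M$ be continuous and put $m=y_s$, $n=y_t$, and $v=\psi(m,n)$. Then, uniformly for small $t-s$,
\begin{equation}\label{e.T1}
R_m(n)=R_m(m)+dR_m(v)+O(|v|^2).
\end{equation}
If each function $R_m$ and its differential vanish at $m$, then $H_m(\xi\otimes Z(m)):=\xi[dR_m(Z)]$ is a symmetric tensor and
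\begin{equation}\label{e.T2}
R_m(n)=\tfrac12H_m(v\otimes v)+O(|v|^3).
\end{equation}
\end{lemma}

\begin{proof}
Cover $y([0,T])$ by finitely many small coordinate balls. For small $t-s$, one of them contains both $m$ and $n$. There $v=n-m+O(|n-m|^2)$, and hence $n-m=v+O(|v|^2)$. Substitute this in the usual Taylor formula for $R_m$. At a critical point, $\xi[dR_m(Z)]$ is the coordinate second derivative $R_m''(m)(\xi,Z(m))$, which is symmetric.
\end{proof}

\begin{lemma}\label{l.res}
For each compact $K\subseteq M$ there are finitely many $f^i\in C^\infty(M)$ and $Y_i\in\Gamma(TM)$ such that
\begin{equation}\label{e.res}
\xi=\sum_idf^i(\xi)\,Y_i(m)\qquad\text{for all $m$ near $K$ and all }\xi\in T_mM.
\end{equation}
\end{lemma}

\begin{proof}
Choose finitely many charts $\phi_j$ and smooth functions $\rho_j$, compactly supported in their domains, with $\sum_j\rho_j=1$ near $K$. For $i=(j,l)$, put $Y_i=\rho_j\,\partial/\partial\phi_j^l$ and let $f^i$ agree with the coordinate $\phi_j^l$ near the support of $\rho_j$.
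\end{proof}

We call such a family $(f^i,Y_i)$ a \textbf{resolution} near $K$. It does not involve a gauge.

\subsection{The Definitions of a Manifold-Valued CRP Agree}

Let $\by=(y,y^\dag)$ be a continuous pair on $[0,T]$ with $y_s\in M$ and $y_s^\dag\in L(W,T_{y_s}M)$. For a smooth vector-valued function $f$ put $f_*\by=(f(y),df\circ y^\dag)$. Given a gauge, we abbreviate
\[
v_{s,t}=\psi(y_s,y_t),\qquad U_{s,t}=U(y_s,y_t),\qquad U_{t,s}=U(y_t,y_s).
\]

\begin{theorem}\label{t.equiv}
For any gauge and any resolution $(f^i,Y_i)$ near $y([0,T])$, the following are equivalent.
\begin{enumerate}
\item $v_{s,t}\ap2y_s^\dag x_{s,t}$ and $U_{s,t}y_t^\dag\ap1y_s^\dag$.
\item $f_*\by\in\CRP(V)$ for every Banach space $V$ and every $f\in C^\infty(M,V)$.
\item $f^i_*\by\in\CRP(\R)$ for every $i$.
\item For every chart $\phi$, the pair $\phi_*\by$ is an $\R^d$-valued controlled path on every compact interval which $y$ maps into the domain of $\phi$.
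\end{enumerate}
We write $\by\in\CRP(M)$ when these conditions hold.
\end{theorem}

\begin{proof}
Eq.~(\ref{e.T1}), applied to $f(n)$ and to $df_nU(m,n)^{-1}$, gives
\begin{align}
f(y)_{s,t}-df(y_s^\dag x_{s,t})&=df_{y_s}\big[v_{s,t}-y_s^\dag x_{s,t}\big]+O(|v_{s,t}|^2),\label{e.eq1}\\
df\circ y_t^\dag-df\circ y_s^\dag&=df_{y_s}\big[U_{s,t}y_t^\dag-y_s^\dag\big]+O(|v_{s,t}|).\label{e.eq2}
\end{align}
Item 1 implies $v_{s,t}\ap10$, and therefore item 2. Item 3 is a special case of item 2.

Assume item 3. By Eqs.~(\ref{e.res}) and (\ref{e.eq1}), $v_{s,t}=\sum_if^i(y)_{s,t}Y_i(y_s)+O(|v_{s,t}|^2)$. Since $v_{s,t}\to0$ uniformly as $t-s\to0$, the error can be absorbed on the left, so $v_{s,t}\ap10$. Now take $f=f^i$ in Eqs.~(\ref{e.eq1}) and (\ref{e.eq2}), multiply by $Y_i(y_s)$, and sum over $i$. This gives item 1.

The family $(\phi^l,\partial/\partial\phi^l)$ is a resolution on the domain of a chart $\phi$. So, by what was just proved, $\phi_*\by$ is controlled on an interval as in item 4 if and only if item 1 holds on that interval. The relative interiors of finitely many such intervals cover $[0,T]$, and every sufficiently short $[s,t]$ lies in one of them. Hence items 1 and 4 are equivalent.
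\end{proof}

\section{Integrating Controlled One-Forms}

From now on we fix $\by\in\CRP(M)$, a gauge $\G=(\psi,U)$, and a resolution $(f^i,Y_i)$ near $y([0,T])$. We write $\nabla=\nabla^U$ and $\Y_{s,t}=(y_s^\dag\otimes y_s^\dag)\X_{s,t}$.

\subsection{Controlled One-Forms and the Main Theorem}

\begin{definition}\label{d.form}
A $V$-valued \textbf{pair along} $y$ is a continuous $\bal=(\alpha,\alpha^\dag)$ with $\alpha_s\in L(T_{y_s}M,V)$ and $\alpha_s^\dag\in L(W\otimes T_{y_s}M,V)$. It is a $U$-\textbf{controlled one-form}, written $\bal\in CRP_y^U(M,V)$, if the remainders
\[
A_{s,t}:=\alpha_tU_{t,s}-\alpha_s-\alpha_s^\dag(x_{s,t}\otimes\cdot),\qquad
A^\dag_{s,t}:=\alpha_t^\dag(I\otimes U_{t,s})-\alpha_s^\dag
\]
satisfy $A_{s,t}\ap20$ and $A^\dag_{s,t}\ap10$.
\end{definition}

\begin{notation}
For any pair $\bal$ along $y$ and small $t-s$, let
\begin{equation}\label{e.germ}
\Xi^\G_{s,t}(\bal):=\alpha_s\big(v_{s,t}+S^\G_{y_s}\Y_{s,t}\big)+\alpha_s^\dag(I\otimes y_s^\dag)\X_{s,t}.
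\end{equation}
The \textbf{contraction} of $\bal$ with a vector field $Z$ is the pair $\bal[Z]_U=(a,a^\dag)$, where
\begin{equation}\label{e.contr}
a_s:=\alpha_sZ(y_s),\qquad a_s^\dag w:=\alpha_s^\dag(w\otimes Z(y_s))+\alpha_s\nabla^U_{y_s^\dag w}Z\quad(w\in W).
\end{equation}
We omit the subscript $U$ when there is only one parallelism. A smooth one-form $\theta\in\Omega^1(M,V)$ defines the pair $\theta^U_s:=(\theta_{y_s},\nabla^U_{y_s^\dag(\cdot)}\theta)$ along $y$.
\end{notation}

\begin{theorem}[Driver--Semko]\label{t.main}
Let $\bal\in CRP_y^U(M,V)$.
\begin{enumerate}
\item There is a unique $\mathbf{z}=:\int\langle\bal,d\by^\G\rangle\in\CRP(V)$ such that
\[
z_0=0,\qquad z_{s,t}\ap3\Xi^\G_{s,t}(\bal),\qquad z_s^\dag=\alpha_sy_s^\dag.
\]
In particular, $\Xi=\Xi^\G(\bal)$ is almost additive: $|\Xi_{s,t}+\Xi_{t,u}-\Xi_{s,u}|\le C\omega(s,u)^{3/p}$ for $s\le t\le u$ with $u-s$ small.
\item The integral does not depend on the logarithm $\psi$.
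\item If $\tilde\G=(\tilde\psi,\tilde U)$ is another gauge, then
\[
\bal\longmapsto\tilde{\bal},\qquad\tilde{\bal}_s:=\big(\alpha_s,\ \alpha_s^\dag+\alpha_sS^{\tilde U,U}_{y_s}(y_s^\dag\otimes I)\big),
\]
is a bijection of $CRP_y^U(M,V)$ onto $CRP_y^{\tilde U}(M,V)$, and $\int\langle\tilde{\bal},d\by^{\tilde\G}\rangle=\int\langle\bal,d\by^\G\rangle$.
\item If $\theta\in\Omega^1(M,V)$, then $\theta^U\in CRP_y^U(M,V)$, and $\int\theta(d\by):=\int\langle\theta^U,d\by^\G\rangle$ is the same for all gauges.
\end{enumerate}
\end{theorem}

The proof follows two lemmas.

\subsection{Contractions and Exact Forms}

\begin{lemma}\label{l.contract}
A pair $\bal$ along $y$ is $U$-controlled if and only if $\bal[Z]_U\in\CRP(V)$ for every $Z\in\Gamma(TM)$.
\end{lemma}

\begin{proof}
Put $Z_s=Z(y_s)$ and $Z_s^\dag=\nabla_{y_s^\dag(\cdot)}Z$. Apply Eq.~(\ref{e.T1}) to $U(n,m)^{-1}Z(n)$ and to $U(n,m)^{-1}(\nabla Z)_nU(m,n)^{-1}$. By Eq.~(\ref{e.nabla}) and item 1 of Theorem \ref{t.equiv}, the result is
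\[
Z_t\ap2U_{t,s}(Z_s+Z_s^\dag x_{s,t}),\qquad Z_t^\dag\ap1U_{t,s}Z_s^\dag .
\]
Substituting these in Eq.~(\ref{e.contr}) at time $t$ gives
\begin{equation}\label{e.rem}
a_{s,t}-a_s^\dag x_{s,t}\ap2A_{s,t}(Z_s+Z_s^\dag x_{s,t}),\qquad
a^\dag_{s,t}\ap1A^\dag_{s,t}(\cdot\otimes Z_s)+A_{s,t}Z_s^\dag .
\end{equation}
Thus $\bal[Z]$ is controlled whenever $\bal$ is.

For the converse, take $Z=Y_i$. By Eq.~(\ref{e.res}), a linear map on $T_{y_s}M$ is estimated by its values on the vectors $Y_i(y_s)$. Since $A$ is bounded, the first relation in Eq.~(\ref{e.rem}) gives $A_{s,t}\ap10$. The same relation then gives $A_{s,t}\ap20$, and the second gives $A^\dag_{s,t}\ap10$.
\end{proof}

\begin{lemma}\label{l.exact}
If $f\in C^\infty(M,V)$, then $\Xi^\G_{s,t}\big((df)^U\big)\ap3f(y_t)-f(y_s)$.
\end{lemma}

\begin{proof}
The function $R_m(n)=f(n)-f(m)-df_m\psi(m,n)$ and its differential vanish at $n=m$. By Eqs.~(\ref{e.nabla}) and (\ref{e.S}), its Hessian there is
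\[
H_m(\xi\otimes Z(m))=\xi[df(Z)]-df\big(\nabla_\xi^{U^\psi}Z\big)=(\nabla_\xi df)(Z(m))+df\big(S^\G_m(\xi\otimes Z(m))\big).
\]
So Eq.~(\ref{e.germ}) reads $\Xi^\G_{s,t}((df)^U)=df(v_{s,t})+H_{y_s}\Y_{s,t}$. On the other hand, Eq.~(\ref{e.T2}) gives
\[
f(y)_{s,t}-df(v_{s,t})\ap3\tfrac12H_{y_s}(v_{s,t}\otimes v_{s,t})\ap3\tfrac12H_{y_s}(y_s^\dag x_{s,t}\otimes y_s^\dag x_{s,t})=H_{y_s}\Y_{s,t}.
\]
The last equality holds because $H$ is symmetric and $\mathbf{X}$ is weak-geometric.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

For $\ba\in\CRP(L(E,V))$ and an $E$-valued pair $\bbe$ along $y$, define the product by the Leibniz rule, $\ba\bbe:=(a\beta,\ a^\dag(I\otimes\beta)+a\beta^\dag)$. Eq.~(\ref{e.germ}) gives the identity
\begin{equation}\label{e.prod}
\Xi^\G_{s,t}(\ba\bbe)=a_s\,\Xi^\G_{s,t}(\bbe)+a_s^\dag(I\otimes\beta_sy_s^\dag)\X_{s,t}.
\end{equation}
Take $\bbe=(df)^U$ with $f\in C^\infty(M)$, and $\ba\in\CRP(V)$. By Lemma \ref{l.exact} and Proposition \ref{p.gub},
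\begin{equation}\label{e.simple}
\Xi^\G_{s,t}\big(\ba\,(df)^U\big)\ap3\int_s^t\langle\ba,d(f_*\by)\rangle .
\end{equation}

Next we claim that
\begin{equation}\label{e.dec}
\bal=\sum_i\bal[Y_i]\,(df^i)^U .
\end{equation}
The first components agree by Eq.~(\ref{e.res}). With $\xi=y_s^\dag w$, the second component of the right side takes $w\otimes\eta$ to
\[
\alpha_s^\dag\Big(w\otimes\sum_idf^i(\eta)Y_i\Big)+\alpha_s\sum_i\Big(df^i(\eta)\nabla_\xi Y_i+(\nabla_\xi df^i)(\eta)Y_i\Big).
\]
The first term is $\alpha_s^\dag(w\otimes\eta)$. The second vanishes because $\nabla_\xi\big(\sum_iY_i\otimes df^i\big)=\nabla_\xi I=0$. This proves the claim.

\emph{Item 1.} By Lemma \ref{l.contract} and Proposition \ref{p.gub} we may define
\begin{equation}\label{e.main}
\mathbf{z}:=\sum_i\int\big\langle\bal[Y_i]_U,\,d(f^i_*\by)\big\rangle\in\CRP(V).
\end{equation}
Then $z_0=0$ and $z_s^\dag=\sum_i\alpha_s(Y_i)\,df^i\circ y_s^\dag=\alpha_sy_s^\dag$. Since $\Xi^\G$ is linear, Eqs.~(\ref{e.simple}) and (\ref{e.dec}) give $z_{s,t}\ap3\Xi^\G_{s,t}(\bal)$. Uniqueness was explained after Lemma \ref{l.sew}.

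\emph{Item 2.} The logarithm does not occur in Eq.~(\ref{e.main}).

\emph{Item 3.} The map $\bal\mapsto\tilde{\bal}$ is a bijection of the set of all pairs along $y$, since its inverse subtracts the same term. By Eqs.~(\ref{e.S}) and (\ref{e.contr}),
\[
\tilde{\bal}[Z]_{\tilde U}=\bal[Z]_U\qquad\text{for every }Z\in\Gamma(TM).
\]
So, by Lemma \ref{l.contract}, $\tilde{\bal}$ is $\tilde U$-controlled exactly when $\bal$ is $U$-controlled. By Eq.~(\ref{e.main}) their integrals are equal.

\emph{Item 4.} The product rule $\xi[\theta(Z)]=(\nabla_\xi\theta)(Z)+\theta(\nabla_\xi Z)$ says that
\[
\theta^U[Z]_U=(\theta(Z))_*\by .
\]
The right side is controlled by Theorem \ref{t.equiv}, and it does not involve the gauge. Lemma \ref{l.contract} and Eq.~(\ref{e.main}) now give both assertions. \qed

\begin{remark}
Weak geometricity, a standing assumption here and in \cite{DS}, was used only in the last equality in the proof of Lemma \ref{l.exact}. Item 1 remains true without it. In that case $B_{s,t}=\frac12x_{s,t}\otimes x_{s,t}-\operatorname{sym}\X_{s,t}$ is additive and is $O(\omega(s,t)^{2/p})$. With $z$ as in Eq.~(\ref{e.main}), and $H^i$ the Hessian belonging to $f^i$, the proof gives
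\[
\Xi^\G_{s,t}(\bal)\ap3z_{s,t}-c_sB_{s,t},\qquad c_s=\sum_i\alpha_s(Y_i)\,H^i_{y_s}(y_s^\dag\otimes y_s^\dag).
\]
Expanding $y^\dag$ by Eq.~(\ref{e.res}) shows that $c_{s,t}=O(\omega(s,t)^{1/p})$. Hence Lemma \ref{l.sew} applies to $c_sB_{s,t}$, and one subtracts the resulting path from $z$.
\end{remark}

\section{Further Consequences}\label{s.cons}

\subsection{Associativity and Push-forwards}

The following rules are \cite[Theorems 4.13, 3.24, and 4.15]{DS}.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item If $f\in C^\infty(M,V)$, then $\int_s^tdf(d\by)=f(y_t)-f(y_s)$.
\item Let $\ba\in\CRP(L(E,V))$, $\bbe\in CRP_y^U(M,E)$, and $\mathbf{z}=\int\langle\bbe,d\by^\G\rangle$. Then $\ba\bbe$ is $U$-controlled and $\int\langle\ba\bbe,d\by^\G\rangle=\int\langle\ba,d\mathbf{z}\rangle$.
\item If $\Phi:M\to\tilde M$ is smooth, then $\Phi_*\by:=(\Phi(y),\Phi_*\circ y^\dag)\in\CRP(\tilde M)$, and $\int(\Phi^*\theta)(d\by)=\int\theta(d(\Phi_*\by))$ for all $\theta\in\Omega^1(\tilde M,V)$.
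\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 follows from Lemma \ref{l.exact} and uniqueness.

For item 2, let $\mathbf{b}=\bbe[Z]$. Then $(\ba\bbe)[Z]=(ab,\,a^\dag(\cdot\otimes b)+ab^\dag)$, which is controlled because $(ab)_{s,t}\ap2a_{s,t}b_s+a_sb_{s,t}$. Now apply Lemma \ref{l.contract}, Eq.~(\ref{e.prod}), and uniqueness.

For item 3, the identity $h_*(\Phi_*\by)=(h\circ\Phi)_*\by$ and Theorem \ref{t.equiv} show that $\Phi_*\by$ is controlled. By Lemma \ref{l.res}, $\theta$ is a finite sum $\sum_jg_j\,dh^j$ near $\Phi(y([0,T]))$, and then $\Phi^*\theta=\sum_j(g_j\circ\Phi)\,d(h^j\circ\Phi)$ near $y([0,T])$. The product rule gives $(g\,dh)^U=(g_*\by)(dh)^U$, and likewise on $\tilde M$. So, by Eq.~(\ref{e.simple}), both integrals equal
\[
\sum_j\int\big\langle(g_j\circ\Phi)_*\by,\ d\big((h^j\circ\Phi)_*\by\big)\big\rangle.\qedhere
\]
\end{proof}

\subsection{Rough Differential Equations in a Gauge}

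Let $F:W\to\Gamma(TM)$ be linear, and suppose that $y_s^\dag w=F_w(y_s)$. Following \cite{DS}, we say that $\by$ solves $d\by=F_{d\mathbf{X}}(y)$ if, for all $f\in C^\infty(M)$,
\begin{equation}\label{e.rde}
f(y)_{s,t}\ap3(F_{x_{s,t}}f)(y_s)+(F_wF_{\tilde w}f)(y_s)\big|_{w\otimes\tilde w=\X_{s,t}}.
\end{equation}
Here the last term, which is bilinear in $(w,\tilde w)$, is evaluated on the tensor $\X_{s,t}$. Lemma \ref{l.exact} also gives the gauge form of this equation found in \cite[Theorems 5.8 and 5.9]{DS}.

\begin{corollary}
Eq.~(\ref{e.rde}) holds for all $f$ if and only if it holds for the functions $f^i$, and if and only if
\begin{equation}\label{e.rde2}
\psi(y_s,y_t)+S^\G_{y_s}\Y_{s,t}\ap3F_{x_{s,t}}(y_s)+(\nabla_{F_w}F_{\tilde w})(y_s)\big|_{w\otimes\tilde w=\X_{s,t}}.
\end{equation}
\end{corollary}

\begin{proof}
Let $e^f_{s,t}$ and $e_{s,t}$ be the left side minus the right side in Eqs.~(\ref{e.rde}) and (\ref{e.rde2}) respectively. Since $F_wF_{\tilde w}f=(\nabla_{F_w}df)(F_{\tilde w})+df(\nabla_{F_w}F_{\tilde w})$, Lemma \ref{l.exact} gives $e^f_{s,t}\ap3df(e_{s,t})$. By Eq.~(\ref{e.res}) it follows that $e_{s,t}\ap3\sum_ie^{f^i}_{s,t}Y_i(y_s)$. These two relations prove the equivalences.
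\end{proof}

\end{document}
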